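\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{mainA}{Main Theorem (Simplified form)}
\newtheorem*{mainB}{Main Theorem (General form)}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\newtheorem*{propI}{Proposition 1}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\Uh}{\widehat U}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\title{Hats and bounded wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

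\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a bounded simply connected Fatou component of a transcendental entire function, and let $\Uh$ be its closure with the holes filled in. Mart\'i-Pete, Rempe and Waterman asked whether $\partial U=\partial\Uh$ always holds. We show that it does not: $U$ can be a strip which spirals outwards to a Jordan curve. We also show that no topological condition characterizes these Fatou components, and that the equality does hold if $\partial U$ is locally connected, if $U$ is not fast escaping, or if the set of singular values is bounded. A related construction gives a multiply connected Fatou component whose outer boundary is not locally connected.
\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} $\FF(f)$ is the largest open set on which the iterates $f^n$ form a normal family, and its \emph{Julia set} is $\JJ(f)=\C\setminus\FF(f)$. A connected component of $\FF(f)$, or \emph{Fatou component}, is either eventually periodic or a \emph{wandering domain}; see \cite{Be} for background. This paper is about the shapes that a bounded Fatou component can have.

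The \emph{hat} $\widehat X$ of a bounded set $X\subset\C$ is obtained by adding to $\ov X$ all bounded components of $\C\setminus\ov X$. If $U$ is a bounded invariant Fatou component, the maximum principle gives $f(\Uh)\subset\Uh$. The interior of $\Uh$ then lies in the Fatou set, and therefore
\begin{equation}\label{star}
\partial U=\partial\Uh. \tag{$*$}
\end{equation}
In other words, every boundary point of $U$ can be approached from the unbounded component of $\C\setminus\ov U$. This observation underlies the work of Herman \cite{He}, Ch\'eritat and Roesch \cite{CR}, and Benini and Fagella \cite{BF} on Siegel disks. It applies equally to bounded eventually periodic components, and so to all bounded Fatou components of polynomials, for which much more is known \cite{RY}. It does not apply to wandering domains, whose orbits are always unbounded \cite{PRW,DPU}.

Wandering domains can have a great variety of shapes. Boc Thaler \cite{BT} realized in this way every bounded domain which is \emph{regular} (equal to the interior of its closure) and whose closure has connected complement. The following results go further.

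\begin{theorem}[Mart\'i-Pete, Rempe and Waterman \cite{MRW1,MRW2}]\
\begin{itemize}
\item[\rm(a)] Every bounded simply connected domain satisfying \eqref{star} is a Fatou component of some transcendental entire function.
\item[\rm(b)] A bounded domain is a Fatou component of some meromorphic function if and only if it is regular.
\end{itemize}
\end{theorem}

These authors asked whether every bounded simply connected Fatou component of a transcendental entire function satisfies \eqref{star} \cite[Question 1.16]{MRW1}. A positive answer would turn (a) into a topological characterization, parallel to (b). As a test case they proposed a strip spiralling outwards \cite[Figure 2]{MRW2}. As far as we know, both the question and the test case have remained open.

We approach the problem with the idea used in \cite{BF} and \cite{CR}, which is to pass from a Fatou component to its hat, to view the map there as a covering, and to study how the deck transformations move the component. In \cite{BF} the hat is invariant, and a contradiction appears when it is forced to hold too many copies of the Siegel disk. The hats of a wandering domain are free to grow. The iterates may then act as coverings of higher and higher degree, provided that the component keeps out of the way of its own deck translates. A spiral can do this, and we obtain the following answer.

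\begin{mainA}
There is a transcendental entire function with a bounded simply connected Fatou component $U$ such that $\partial U\neq\partial\Uh$.
\end{mainA}

We deduce this from a more precise statement, which describes the example and also shows that the expected characterization cannot be repaired.

\subsection{Statement of results}

We first make precise the shape of the example.

\begin{definition}[Outward spiral]
A domain $U$ is an \emph{outward spiral} if there are a Jordan domain $G$ and a relatively closed set $S\subset G$, homeomorphic to $[0,\infty)\times[0,1]$, such that
\begin{enumerate}
\item[(a)] $U=\inte S$ and $\ov U=S\cup\partial G$;
\item[(b)] for some $a\in G\setminus S$, a continuous branch of $\arg(z-a)$ on $S$ tends to $+\infty$ as $z\to\partial G$.
\end{enumerate}
\end{definition}

An outward spiral is simply connected and its hat is $\ov G$. It violates \eqref{star}, since the edge of the strip lies in $G$.

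We write $A(f)$ for the \emph{fast escaping set} (see Section~\ref{mapping}), and $\BB$ for the class of transcendental entire functions whose set of singular values is bounded.

\begin{mainB}\
\begin{itemize}
\item[\rm(a)] Some outward spiral is a Fatou component of a transcendental entire function.
\item[\rm(b)] The image of this spiral under a suitable homeomorphism of $\C$ is not a Fatou component of any entire function.
\item[\rm(c)] A bounded simply connected Fatou component $U$ of a transcendental entire function $f$ satisfies \eqref{star} if $f\in\BB$, if $U\not\subset A(f)$, or if $\partial U$ is locally connected.
\end{itemize}
\end{mainB}

By (a) and (b), the bounded simply connected Fatou components of entire functions admit no topological characterization, in contrast with the meromorphic case. We do not determine exactly which domains violating \eqref{star} occur. For locally connected boundaries, however, the picture is complete.

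\begin{corollary}
A bounded simply connected domain with locally connected boundary is a Fatou component of some transcendental entire function if and only if it is a Jordan domain.
\end{corollary}

The proof is divided into three independent propositions. If \eqref{star} fails, then some point of $\partial U\subset\JJ(f)$ is interior to $\Uh$. The first proposition describes the dynamics in this situation.

\begin{propA}[Julia points inside the hat]
Let $U$ be a bounded simply connected Fatou component of a transcendental entire function $f$, and assume that $\inte\Uh$ meets $\JJ(f)$. Then
\begin{itemize}
\item[\rm(a)] $U$ is a wandering domain contained in $A(f)$, and for each $R$ and all large $n$ the set $f^n(\ov U)$ separates $\{|z|\le R\}$ from infinity;
\item[\rm(b)] $f$ is unbounded on every curve tending to infinity, and so $f\notin\BB$;
\item[\rm(c)] $\partial U$ is not locally connected.
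\end{itemize}
\end{propA}

By a \emph{local deck transformation} of a holomorphic map $g$ we mean a conformal map $\rho$, defined on some open set, with $g\circ\rho=g$. The second proposition says that such symmetries cannot be avoided.

\begin{propB}[Symmetries of the hat]
Let $U$ be a bounded Fatou component of a transcendental entire function $f$. Assume that $\Gamma=\partial\Uh$ is a Jordan curve and that $\partial U\ne\Gamma$. Then, for every large $n$, some local deck transformation of $f^n$ maps a subarc of $\Gamma$ onto a disjoint subarc of $\Gamma$.
\end{propB}

In particular the outer curve of a spiral cannot be prescribed freely. This is where we depart from \cite{BT,MRW1}, in which the shape is fixed in advance and all iterates are univalent on the hat. We build the function, the curve and the spiral simultaneously.

\begin{propC}[A spiral inside the hat]
There is a transcendental entire function which has an outward spiral as a Fatou component.
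\end{propC}

Several tools in the construction are borrowed. Producing wandering domains by repeated approximation goes back to Eremenko and Lyubich \cite{EL1}, and we mark out the boundary by points of an attracting basin as in \cite{BT,MRW1}. Functions which resemble monomials on large annuli appear in Baker's example \cite{Ba2}, and Bishop \cite{Bi} pulls back such annuli to obtain Jordan curves in the Julia set.

Lifting spirals through coverings also gives information on the hats of multiply connected Fatou components. Their outer boundaries are Jordan curves in the example of \cite{Bi} and under the conditions of \cite{Bm}. We have not found an earlier example in which they are not.

\begin{propI}[Multiply connected components]
There is a transcendental entire function with a multiply connected Fatou component $U$ such that $\partial\Uh$ is not locally connected.
\end{propI}

Parts (a) and (c) of the Main Theorem are contained in Propositions C and A. Part (b) and the Corollary are proved at the end of Section~\ref{AB}.

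\section{Preliminaries and tools}

\subsection{Mapping properties and approximation}\label{mapping}

Let $f$ be transcendental entire. If an open set $V$ meets $\JJ(f)$, then $f^n(V)$ contains, for all large $n$, any given compact set which avoids one possible exceptional point \cite{Be}. We call this the \emph{blowing-up property}.

We use the description of the fast escaping set given in \cite{RS}. Fix any open disk $D$ meeting $\JJ(f)$. Then $z\in A(f)$ if and only if there is $L$ such that, for all $n$, the point $f^{n+L}(z)$ lies outside the union of $f^n(D)$ and its bounded complementary components. We shall also use that functions in $\BB$ are bounded on some curve tending to infinity \cite{EL2}, and that multiply connected Fatou components are bounded \cite{Ba1}.

A compact set is \emph{full} if its complement is connected. The following facts are classical; see \cite{Ra}.

\begin{thm}[Runge, Hilbert]\label{approx}
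Let $E\subset\C$ be a full compact set and let $V$ be an open neighborhood of $E$.
\begin{itemize}
\item[\rm(a)] Every holomorphic function on $V$ is a uniform limit of polynomials on $E$.
\item[\rm(b)] There is a polynomial $q$ with $|q|<1$ on $E$ and $|q|>1$ on $\C\setminus V$.
\end{itemize}
\end{thm}

If a holomorphic map is injective on a compact set and has no critical points there, then it is univalent on a neighborhood of that set. This property survives perturbations which are uniformly small on a fixed neighborhood.

\subsection{Towers of annuli}

Let $N_0,N_1,\dots$ be integers, each at least $9$. Put $r_0=8$, $r_{k+1}=3^{N_k}$, $d_0=1$ and $d_n=N_0\cdots N_{n-1}$. Consider the annuli
\[
B_k=\{2r_k\le|z|\le4r_k\}\subset B_k^*=\{r_k/5\le|z|\le5r_k\}.
\]
An entire function $h$ is \emph{adapted at level $k$} if
\[
\left|\frac{h(z)}{(z/r_k)^{N_k}}-1\right|<\frac12
\qquad\text{and}\qquad
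\left|\frac{zh'(z)}{N_kh(z)}-1\right|<2^{-k-3}
\qquad\text{for all } z\in B_k.
\]
We define
\[
A_n(h)=\{z:\ h^k(z)\in B_k \text{ for } 0\le k<n,\ \ h^n(z)\in B_n^*\}.
\]

\begin{lem}[Coverings of annuli]\label{tower}
Suppose that $h$ is adapted at all levels $k<n$.
\begin{itemize}
\item[\rm(a)] The map $h^n:A_n(h)\to B_n^*$ is a covering of degree $d_n$ without critical points, and $h^k(A_n(h))\subset\inte B_k$ for $k<n$.
\item[\rm(b)] Along any path in $A_n(h)$, the increments of $\arg z$ and of $d_n^{-1}\arg h^n(z)$ differ by less than $1$.
\item[\rm(c)] Each ray from the origin meets $A_n(h)$ in a segment, whose length in the metric $|dz|/|z|$ is at most $7/d_n$.
\end{itemize}
If $h$ is adapted at all levels, then $\bigcap_nA_n(h)$ is a Jordan curve in $B_0$ which meets each ray from the origin exactly once.
\end{lem}

\begin{proof}
(a) Since $N_k\ge9$, we have $|h|<\frac32\,2^{N_k}<r_{k+1}/5$ on the inner boundary of $B_k$, and $|h|>\frac12\,4^{N_k}>5r_{k+1}$ on the outer one. By the argument principle, each point of $B_{k+1}^*$ has exactly $N_k$ preimages in $B_k$. They are interior to $B_k$, and they are simple because $h'\neq0$ there. Now compose these coverings.

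(b) On $B_k$ the function $\arg h(z)-N_k\arg z$ has a continuous branch of modulus less than $\pi/6$. So the increments of $d_k^{-1}\arg h^k$ and $d_{k+1}^{-1}\arg h^{k+1}$ differ by less than $\pi/(3d_{k+1})$. The sum of these errors is at most $\pi/24$.

(c) If $h^k(z)\in B_k$ for all $k<n$, the chain rule gives
\[
\left|\frac{z(h^n)'(z)}{d_nh^n(z)}-1\right|\le e^{1/4}-1<\frac12 .
\]
At such points the derivative of $\log|h^n|$ with respect to $\log|z|$ is at least $d_n/2$. By induction, using the boundary estimates in (a), each ray meets $A_n(h)$ in a segment on which $|h^n|$ increases from $r_n/5$ to $5r_n$. Its length is at most $2\log25/d_n<7/d_n$.

Finally, the sets $A_n(h)$ are compact and nested. By (c) their intersection is the graph of a function in polar coordinates, and this function is continuous because its graph is compact.
\end{proof}

\subsection{Hats of Fatou components}

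For a bounded domain $X$, the set $\widehat X$ is a full continuum with $\partial\widehat X\subset\partial X$. The components of its interior are simply connected, and any simply connected domain containing $\ov X$ contains $\widehat X$.

\begin{lem}[Images of hats]\label{hats}
Let $U$ be a bounded Fatou component of an entire function $f$. Then $f(U)$ is a bounded Fatou component, the map $f:U\to f(U)$ is proper, and $f(\partial U)=\partial f(U)$. If $U$ is simply connected, so is $f(U)$. Moreover $f(\Uh)\subset\widehat{f(U)}$.
\end{lem}

\begin{proof}
Let $V$ be the Fatou component containing $f(U)$. Since $\ov U$ is compact and $f(\partial U)\subset\JJ(f)$, the map $f:U\to V$ is proper. Hence it is onto and $f(\partial U)=\partial V$. A proper holomorphic image of a disk in the plane is simply connected. If $w\notin\widehat{V}$, Theorem~\ref{approx}(b) gives a polynomial $q$ with $|q|<1$ on $\widehat V$ and $|q(w)|>1$. By the maximum principle $|q\circ f|<1$ on $\Uh$, so $w\notin f(\Uh)$.
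\end{proof}

\section{Proof of Propositions A and B}\label{AB}

\begin{proof}[Proof of Proposition A]
Write $U_n=f^n(U)$ and $K_n=\widehat{U_n}$. Let $G_0$ be a component of $\inte K_0$ which meets $\JJ(f)$. By Lemma~\ref{hats} there are components $G_n$ of $\inte K_n$ with $f(G_n)\subset G_{n+1}$. They are simply connected, so by the blowing-up property any given disk lies in $G_n$ for all large $n$.

\medskip
(a) Choose $L\ge1$ with $K_0\subset G_L$. Then $\ov{U_n}\subset G_{n+L}$, and hence $K_n\subset G_{n+L}$, for all $n$. We claim that
\begin{equation}\label{outside}
\ov{U_{n+L}}\cap G_n=\emptyset .
\end{equation}
Otherwise $U_{n+L}$ meets $G_n$. As $\partial G_n\subset\JJ(f)$, this gives $U_{n+L}\subset G_n$. But then $K_{n+L}\subset K_n\subset\inte K_{n+L}$, which is impossible.

By \eqref{outside}, any given disk is contained in $K_n\setminus\ov{U_n}$ for large $n$, so $\ov{U_n}$ separates it from infinity. In particular $U$ is wandering. Taking a disk $D\subset G_0$ which meets $\JJ(f)$ in the description of $A(f)$, we also get $U\subset A(f)$ from \eqref{outside}.

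\medskip
(b) A curve tending to infinity meets $\ov{U_n}$ for all large $n$, and the sets $f(\ov{U_n})=\ov{U_{n+1}}$ tend to infinity.

\medskip
(c) Suppose that $\partial U$ is locally connected. Then so is each $\partial U_n=f^n(\partial U)$, and the Riemann maps of the $U_n$ extend to continuous surjections $\varphi_n:\ov\D\to\ov{U_n}$. Choose a point $a$ with two distinct preimages $b_1,b_2$. Fix $n$ so large that both $\ov{U_n}$ and $\ov{U_{n+1}}$ separate from infinity a disk containing $a$, $b_1$ and $b_2$.

Let $\lambda$ be a continuous branch of $\log(\varphi_n-a)$ on $\ov\D$. Since $\ov{U_n}$ separates $a$ from infinity, $z-a$ has no continuous logarithm on $\ov{U_n}$. Hence there are $s,t\in\partial\D$ with $\varphi_n(s)=\varphi_n(t)$ and $\lambda(s)\ne\lambda(t)$. The image under $\varphi_n$ of the chord $[s,t]$ is a Jordan curve $\gamma$ around $a$, and thus around $b_1$ and $b_2$. By the argument principle, the winding number of $f\circ\gamma$ about $a$ has modulus at least $2$.

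On the other hand, $f\circ\varphi_n=\varphi_{n+1}\circ\beta$ for a finite Blaschke product $\beta$. The path $\beta([s,t])$ is homotopic in $\ov\D$, with fixed endpoints, to the chord $[\beta(s),\beta(t)]$. The image of this chord under $\varphi_{n+1}$ is a Jordan curve or a point. Since $a\notin\ov{U_{n+1}}$, the same winding number has modulus at most $1$, a contradiction.
\end{proof}

The next proof is again based on a count of preimages inside the hat.

\begin{proof}[Proof of Proposition B]
Let $G$ be the Jordan domain bounded by $\Gamma$. It contains $U$ and meets $\JJ(f)$. The blowing-up property, applied to two disjoint disks in $G$ which meet $\JJ(f)$, shows that $g=f^n$ is not injective on $G$ for large $n$. Fix such an $n$, and suppose that no local deck transformation of $g$ maps a subarc of $\Gamma$ onto a disjoint subarc.

Call $z\in\Gamma$ \emph{simple} if $g'(z)\ne0$ and no other point of $\Gamma$ has the same image. The set $\Sigma$ of non-simple points is compact. We first show that $g(\Sigma)$ contains no nondegenerate continuum.

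Two distinct noncritical points with the same image are related by a local deck transformation $\rho$, defined near a closed disk $D$ with $\rho(D)\cap D=\emptyset$. Countably many pairs $(\rho,D)$ account for all such pairs of points. So, apart from a finite set, $\Sigma$ is covered by countably many compact sets $\{z\in\Gamma\cap D:\rho(z)\in\Gamma\}$. By assumption none of these contains an arc. Baire's theorem shows that $\Sigma$ contains no arc, so it is totally disconnected. Since $g$ is locally injective off a finite subset of $\Gamma$, the set $g(\Sigma)$ is a countable union of totally disconnected compact sets. It is therefore zero-dimensional, as required.

For $w\notin g(\Gamma)$ let $\nu(w)$ be the number of preimages of $w$ in $G$, counted with multiplicity. The function $\nu$ is locally constant. The connected set $g(U)\subset\FF(f)$ is disjoint from $g(\Gamma)\subset\JJ(f)$, so $\nu$ has a constant value $k\geq1$ on $g(U)$.

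Let $z$ be a simple point. Take a closed disk $D$ centered at $z$ near which $g$ is univalent. By the Schoenflies theorem, $z$ has arbitrarily small neighborhoods $V\subset\inte D$ which $\Gamma$ cuts into two domains, $V^+\subset G$ and $V^-\subset\C\setminus\ov G$. We choose $V$ so small that $g(V)$ is disjoint from $g(\Gamma\setminus\inte D)$. Then $g(V)\setminus g(\Gamma)=g(V^+)\cup g(V^-)$, and all points of $g(V)$ have the same number of preimages in $G\setminus D$. Hence the value of $\nu$ on $g(V^+)$ exceeds its value on $g(V^-)$ by one. Because $z\in\partial U$, the domain $V^+$ meets $U$. These two values are thus $k$ and $k-1$.

Now let $W$ be any component of $\C\setminus g(\Gamma)$. Its boundary is a nondegenerate continuum in $g(\Gamma)$, so it contains the image of a simple point. Hence $\nu$ equals $k$ or $k-1$ on $W$. Since $\nu=0$ on the unbounded component, $k=1$. So $\nu\le1$ off the nowhere dense set $g(\Gamma)$. As $g$ is open, it is injective on $G$, contrary to the choice of $n$.
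\end{proof}

\begin{proof}[Proof of part {\rm(b)} of the Main Theorem]
By \cite[Proposition 3.3]{MRW2} there is a Jordan curve $\Gamma^*$ such that no conformal map takes the germ of $\Gamma^*$ at one point to its germ at a different point. (It suffices to make the local Hausdorff dimension different at different points.) Let $U$ be the outward spiral of Proposition C. By the Schoenflies theorem, some homeomorphism $\psi$ of $\C$ takes $\partial\Uh$ to $\Gamma^*$. The domain $\psi(U)$ violates \eqref{star}, so it is not a Fatou component of a polynomial. Its hat is bounded by $\Gamma^*$, so by Proposition B it is not a Fatou component of a transcendental entire function either.
\end{proof}

\begin{proof}[Proof of the Corollary]
Jordan domains are realized in \cite{BT}. Conversely, let $U$ be a bounded simply connected Fatou component with locally connected boundary. By Proposition A it satisfies \eqref{star}. Suppose that the Riemann map identifies two points of $\partial\D$. The chord between them is mapped to a Jordan curve in $\ov U$ which has one of the two remaining parts of $U$ inside it. The Riemann map is not constant on any arc of $\partial\D$, so this curve surrounds points of $\partial U$. Such points are interior to $\Uh$, contradicting \eqref{star}.
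\end{proof}

\section{Proof of Proposition C}

The function will be a limit of polynomials $p_n$ adapted to a tower of annuli. At each stage we draw a spiral arc with about $2d_n$ turns in $B_n^*$ and lift it to $A_n$, where it makes about two turns. The lift is disjoint from its deck translates, so $p_n^n$ remains injective on the part of the strip built so far. We then move the image of this part outwards by an almost affine map, and add a monomial of high degree which stretches its tip up to the next annulus.

Let $\Delta_0=\ov\D$ and $\Delta_{k+1}=\{|z|\le5r_k\}$. The integers $N_k$ will be chosen one at a time, with $r_{k+1}>40r_k$. Thus $\Delta_k$ is disjoint from $B_k^*$.

\begin{proof}[Proof of Proposition C]
At stage $n$ we have integers $N_0,\dots,N_{n-1}$, a polynomial $p_n$, a piecewise analytic arc $\sigma_n$ which extends $\sigma_{n-1}$ and ends at a point $e_n$, and a closed Jordan domain $S_{n-1}$ with $S_{n-1}\cap\sigma_n=\sigma_{n-1}$. Writing $L_n=S_{n-1}\cup\sigma_n$, we require the following.
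\begin{enumerate}
\item[(1)] $|p_n|<1/2$ on $\Delta_0$, and $p_n$ is adapted at all levels $k<n$.
\item[(2)] $p_n^k(L_n)\subset(\inte\Delta_{k+1})\setminus\Delta_k$ for $0\le k\le n$.
\item[(3)] $p_n^n$ is injective on $L_n$ and has no critical points there.
\item[(4)] $e_n\in A_n(p_n)$, and $|p_n^n|\le r_n/4$ on $L_n$, with equality exactly at $e_n$.
\end{enumerate}
We start with $p_0=0$, $\sigma_0=[3/2,2]$, $e_0=2$ and $S_{-1}=\sigma_{-1}=\emptyset$. Assume that stage $n$ has been completed.

\medskip
\noindent\emph{Step 1: New turns.}
Let $\alpha$ be an arc of logarithmic spiral from $p_n^n(e_n)$ to $r_n/2$ along which the argument increases by at least $4\pi d_n$. The modulus increases strictly along $\alpha$, and $\alpha\subset\inte B_n^*$. Lift $\alpha$ by the covering $p_n^n:A_n(p_n)\to B_n^*$, starting at $e_n$, and append the lift to $\sigma_n$. Call the result $\sigma_n'$ and its endpoint $e_n'$. By (3) and (4), $\sigma_n'$ is an arc meeting $S_{n-1}$ only in $\sigma_{n-1}$, and $p_n^n$ is univalent on a neighborhood $V$ of $S_{n-1}\cup\sigma_n'$. We take $V$ so small that it satisfies the inclusions in (2).

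\medskip
\noindent\emph{Step 2: Thickening.}
Thicken the arc $\ov{\sigma_n\setminus\sigma_{n-1}}$ to a closed topological rectangle $T_n\subset V$. We take this arc as its core and make all cross-sections of diameter less than $2^{-n-1}$. For $n\ge1$ we arrange that $T_n$ meets $S_{n-1}$ exactly in its initial side, which is a subarc of the final side of $T_{n-1}$. Put $S_n=S_{n-1}\cup T_n$. Choosing $T_n$ thin enough, we have
\[
S_n\cap\sigma_n'=\sigma_n\qquad\text{and}\qquad|p_n^n|<r_n/3\ \text{ on } S_n.
\]
Choose also a finite set $Z_n\subset V\setminus(S_n\cup\sigma_n')$, on which $|p_n^n|<r_n/3$, such that each point of $\partial S_n$ is within $2^{-n}$ of $Z_n$.

\medskip
\noindent\emph{Step 3: The next polynomial.}
The set
\[
M=p_n^n(S_n\cup\sigma_n')\cup[r_n/2,4r_n]
\]
is a closed Jordan domain with an arc attached, so it is a full continuum. The sets $\Delta_n$, $M$ and $p_n^n(Z_n)$ are disjoint. Hence they have disjoint compact neighborhoods whose union is full. By Runge's theorem, for any $\delta>0$ there is a polynomial $Q$ which, on these three neighborhoods, is within $\delta$ of
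\[
p_n(z),\qquad \ell(z)=7r_n+z/4\qquad\text{and}\qquad0
\]
respectively. We define
\[
p_{n+1}(z)=Q(z)+(z/r_n)^{N_n},
\]
where first $\delta$ is chosen small and then $N_n$ is chosen large.

As $N_n\to\infty$, the monomial tends to zero uniformly on $\{|z|\le4r_n/5\}$. So $p_{n+1}$ can be made as close as we wish to $p_n$ near $\Delta_n$, to $0$ near $p_n^n(Z_n)$, and to $\ell$ on a fixed neighborhood of $M\cap\{|z|\le3r_n/4\}$. On $B_n$ the monomial has modulus at least $2^{N_n}$ while $Q$ is fixed, so $p_{n+1}$ is adapted at level $n$ for large $N_n$. This gives (1) at stage $n+1$. On the segment $[3r_n/4,4r_n]$ the derivative $Q'$ is close to $1/4$ and the derivative of the monomial is positive. Thus
\begin{equation}\label{monotone}
\re p_{n+1}'>0\quad\text{on }[3r_n/4,4r_n].
\end{equation}

\medskip
\noindent\emph{Step 4: Reaching the next annulus.}
Let $g=p_{n+1}^n$. By (2), near $S_n\cup\sigma_n'\cup Z_n$ the map $g$ is as close as we wish to $p_n^n$. We may therefore assume that $g$ is univalent near $S_n\cup\sigma_n'$, that $\ov{\sigma_n'\setminus\sigma_n}\subset\inte A_n(p_{n+1})$, and that $a=g(e_n')$ is very close to $r_n/2$. We may also assume that $|g|<r_n/3$ on $S_n$ and that $|g|$ has positive derivative along $\ov{\sigma_n'\setminus\sigma_n}$. Then $e_n'$ is the only point of $S_n\cup\sigma_n'$ at which $|g|$ is maximal.

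Let $t$ be the first point of $[3r_n/4,4r_n]$ at which $|p_{n+1}|=r_{n+1}/4$. For large $N_n$ it exists and lies in $(2r_n,4r_n)$. The modulus increases strictly along the arc
\[
\tau=[a,3r_n/4]\cup[3r_n/4,t]\subset\inte B_n^*.
\]
Lift $\tau$ by $g:A_n(p_{n+1})\to B_n^*$, starting at $e_n'$, and append the lift to $\sigma_n'$. This defines $\sigma_{n+1}$ and $e_{n+1}$. Since $\tau$ meets $g(S_n\cup\sigma_n')$ only at $a$, we see that $\sigma_{n+1}$ is an arc, that $S_n\cap\sigma_{n+1}=\sigma_n$, and that $g$ is injective and free of critical points on $L_{n+1}$.

Write $g(L_{n+1})=M'\cup[3r_n/4,t]$, where $M'=g(S_n\cup\sigma_n')\cup[a,3r_n/4]$. The polynomial $p_{n+1}$ is univalent near $M'$, because it is close to $\ell$ there. For the same reason, its real part on $M'$ is greater than $6r_n$ and is maximal only at $3r_n/4$. Together with \eqref{monotone}, this shows that $p_{n+1}$ is injective and free of critical points on $g(L_{n+1})$, and maps this set outside $\Delta_{n+1}$. Moreover $|p_{n+1}|<8r_n<r_{n+1}/4$ on $M'$. By the choice of $t$ and Lemma~\ref{tower}(a), conditions (2), (3) and (4) hold at stage $n+1$.

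\medskip
\noindent\emph{Step 5: The limit function.}
The polynomial $h=p_{n+1}$ has the following properties.
\begin{enumerate}
\item[(i)] $|h|<1/2$ on $\Delta_0$, and $h$ is adapted at level $n$.
\item[(ii)] $h^n(S_n)\subset\{|z|<r_n/3\}\setminus\Delta_n$.
\item[(iii)] $h^{n+1}(Z_n)\subset\D$.
\item[(iv)] $\ov{\sigma_{n+1}\setminus\sigma_n}\subset\inte A_n(h)$.
\end{enumerate}
These are open conditions which involve only the values of $h$ on $\Delta_{n+1}$. Choose $\varepsilon_n>0$ such that they hold for every entire $h$ within $2\varepsilon_n$ of $p_{n+1}$ on $\Delta_{n+1}$, with $\varepsilon_n\le\varepsilon_{n-1}/2$ if $n\geq1$. At the next stage we require in addition that $|p_{n+2}-p_{n+1}|<\varepsilon_n$ on $\Delta_{n+1}$.

The $p_n$ then converge locally uniformly to an entire function $f$ which satisfies (i)--(iv) for all $n$. By (i) and Rouch\'e's theorem, $f$ has $N_n$ zeros in $\{|z|<2r_n\}$. As $N_n\to\infty$, it is transcendental. By Lemma~\ref{tower}, $\Gamma=\bigcap_nA_n(f)$ is a Jordan curve in $B_0$ around the origin. Let $G$ be the Jordan domain which it bounds, and put $S=\bigcup_nS_n$ and $U=\inte S$.

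\medskip
\noindent\emph{Step 6: $U$ is an outward spiral.}
By (ii), $f^n(S_n)$ is disjoint from $B_n$, so $S\cap\Gamma=\emptyset$. Since $S$ is connected and contains $3/2$, it lies in $G$. By (2) it avoids $\ov\D$. By (iv) and Lemma~\ref{tower}(c), the rectangles $T_n$ approach $\Gamma$ uniformly. So they form a locally finite chain in $G$, and $S$ is relatively closed in $G$ and homeomorphic to $[0,\infty)\times[0,1]$.

We apply Lemma~\ref{tower}(b) to $p_n$ and to $p_{n+1}$. Along the lift of $\alpha$, the function $\arg z$ increases by more than $4\pi-1$, and it decreases by less than $1$ on any subarc. On any subarc of the lift of $\tau$ it changes by less than $2$. Hence $\arg z\to+\infty$ along $\bigcup_n\sigma_n$, and also on $S$, since the cross-sections are small. Furthermore each arc $\sigma_{n+1}\setminus\sigma_n$ meets every ray from the origin. By (iv) and Lemma~\ref{tower}(c) we conclude that $\ov U=S\cup\Gamma$.

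\medskip
\noindent\emph{Step 7: $U$ is a Fatou component.}
By (ii), $f^n\to\infty$ uniformly on each $S_m$, and so $U\subset\FF(f)$. Let $z\in S\setminus U$. Then $z\in\partial S_n$ for all large $n$, so $z$ is a limit of points of $\bigcup_nZ_n$. By (i) and (iii) the orbits of these points end up in $\D$ and stay there, whereas the orbit of $z$ tends to infinity. Hence $z\in\JJ(f)$. Since the cross-sections shrink, $S\setminus U$ accumulates on all of $\Gamma$. Therefore $\partial U\subset\JJ(f)$, and $U$ is a Fatou component.
\end{proof}

\section{Proof of Proposition 1}

Here the spirals are placed in the gaps between annuli of the Fatou set. The outer boundary is confined to the lifts of these gaps and has to follow them.

\begin{proof}[Proof of Proposition 1]
We construct polynomials $p_n$ and closed Jordan domains
\[
E_{-1}'\Subset E_0\Subset E_0'\Subset E_1\Subset E_1'\Subset\cdots .
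\]
We call $R_n=E_n\setminus\inte E_{n-1}'$ the $n$-th \emph{ring} and $H_n=E_n'\setminus\inte E_n$ the $n$-th \emph{gap}. At stage $n$ we require that $|p_n|<1/2$ on $\{|z|\le1/2\}$ and that $p_n(R_n)\cap E_n'=\emptyset$. To begin, let $p_0(z)=z^2$, and let $E_{-1}'$, $E_0$, $E_0'$ be the disks about the origin of radii $2$, $5/2$, $3$.

Given stage $n$, choose $r>n+3$ with $E_n'\cup p_n(E_n)\subset\{|z|<r\}$. By Theorem~\ref{approx}(b) there is a polynomial $q$ with $|q|<1$ on $E_n$ and $|q|>1$ off $\inte E_n'$. For large $N$, the polynomial $p_{n+1}=p_n+q^N$ is as close as we wish to $p_n$ on $E_n$, and satisfies $|p_{n+1}|>r^{n+2}$ off $\inte E_n'$.

Put $g=p_{n+1}^{n+1}$. Choose a closed round annulus $B\subset\{r<|z|<2r\}$, centered at the origin, which contains no critical value of $g$. The set $g^{-1}(B)$ consists of finitely many closed annuli and does not contain $0$. On each of these annuli which surrounds $0$ there is an integer $d$, with $1\le d\le\deg g$, such that $\arg g(z)-d\arg z$ has a continuous branch. Let $C$ bound the oscillation of all these branches, and choose $L$ with
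\begin{equation}\label{choice}
3L/2-\pi>C+1+n\deg g .
\end{equation}
Let $x:B\to[-2,2]$ be the increasing surjection which is affine in $\log|z|$, and let $s=\arg z-Lx$. The set
\[
H_{n+1}=\{z\in B:\ |x-\sin s|\le1/4\}
\]
is a closed annulus around the origin, and it determines $E_{n+1}$ and $E_{n+1}'$. We have $p_{n+1}(R_n)\subset\inte R_{n+1}$ and $p_{n+1}(R_{n+1})\cap E_{n+1}'=\emptyset$, so stage $n+1$ is complete.

If the later perturbations are small enough, the $p_n$ converge to an entire function $f$ with $|f|<1/2$ on $\{|z|\le1/2\}$ and with the following properties, for every $n$ and the corresponding $r$, $g$ and $B$.
\begin{enumerate}
\item[(i)] $f(R_n)\subset\inte R_{n+1}$, and $|f|>r^{n+2}$ on $\{|z|=r\}$.
\item[(ii)] If $f^k(z)\in H_k$ for $0\le k\le n+1$, then $g(z)\in B$ and $|\arg(f^{n+1}(z)/g(z))|<1/2$.
\end{enumerate}
By (i), $f$ is transcendental and each $R_n$ lies in an escaping Fatou component $U_n$. This component is multiply connected, since the origin does not escape, and so it is bounded. Hence $U_n\ne U_{n+1}$, for otherwise $U_n$ would contain all later rings. It follows that $\ov{U_n}\subset E_n'$.

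Let $U=U_0$ and suppose that $\partial\Uh$ is locally connected. The interior components of a full locally connected continuum are Jordan domains. So $\partial U$ contains a Jordan curve $\gamma$ around $E_0$. We orient it positively and parametrize it periodically by the real line. Since $\arg z$ gains $2\pi$ over each period, there is a uniform bound on how much it can decrease along a subarc of $\gamma$.

The closed curve $f^k\circ\gamma$ lies in $\partial U_k$, so it stays in $E_k'$ and avoids $R_k$. It has positive winding number about the points of $f^k(R_0)\subset R_k$. Therefore it lies in $H_k$ and winds positively about the origin. In particular, along $f^{n+1}\circ\gamma$ the coordinate $s$ runs from $-\infty$ to $+\infty$. It takes the value $\pi/2$, where $x\ge3/4$, and later the value $3\pi/2$, where $x\le-3/4$. Between these two times $\arg f^{n+1}$ decreases by at least $3L/2-\pi$.

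By (ii), $\gamma$ lies in a component of $g^{-1}(B)$ which surrounds $0$, and $\arg g$ decreases by at least $3L/2-\pi-1$ on this subarc. By \eqref{choice}, $\arg z$ decreases on it by more than $n$. As $n$ is arbitrary, this contradicts the uniform bound.
\end{proof}

\end{document}
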